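# Unconstrained Submodular Maximization with Noisy Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best ratio that polynomially many value queries can guarantee for maximizing a non-negative submodular function is $1/2$. We study how far this barrier moves when every element comes with an independent, unreliable signal about its membership in an optimal solution. For every such prediction model, we determine the optimal ratio up to a factor of $2$, both in its gain over $1/2$ and in its distance from $1$. If the signals have accuracy $p=1/2+\varepsilon=1-\eta$, then a linear time algorithm guarantees at least $\max\{1/2+\varepsilon/2,\,1-2\eta\}$, while beating $p$ requires exponentially many queries. In particular, arbitrarily weak predictions break the barrier, and the gain is linear in their bias. For partial predictions the optimal ratio is exactly $p$. For noisy labels it is $1-2\eta+O(\eta^{3/2})$, so these two standard models are not equivalent. We obtain similar results for the $3/4$ barrier of submodular welfare with two bidders.

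**keywords:** submodular function, unconstrained maximization, algorithms with predictions, double greedy, value oracle

## 1 Introduction

Let $\mathcal N$ be a ground set of $n$ elements. A function $f\colon 2^{\mathcal N}\to\mathbb R$ is *submodular* if $f(S\cup\{u\})-f(S)\ge f(T\cup\{u\})-f(T)$ whenever $S\subseteq T\subseteq\mathcal N$ and $u\notin T$. In *unconstrained submodular maximization*, we get a value oracle for a non-negative submodular function, and look for a set of maximum value. Special cases include maximum cut in graphs, directed graphs and hypergraphs. Feige, Mirrokni and Vondrák [10] proved that any constant ratio above $1/2$ requires exponentially many queries, and the Double Greedy algorithm of Buchbinder, Feldman, Naor and Schwartz [6] attains $1/2$.

In this work, the algorithm also gets *predictions* about a fixed optimal solution $\mathrm{OPT}$. A *prediction model* is a pair $(\mu_0,\mu_1)$ of distributions over a finite set $\Sigma$, known to the algorithm. Every element $u$ independently receives one signal $\sigma_u$, drawn from $\mu_1$ if $u\in\mathrm{OPT}$ and from $\mu_0$ otherwise. An algorithm has ratio $\alpha$ if its output $S$ obeys $\mathbb E[f(S)]\ge\alpha\cdot f(\mathrm{OPT})$, where the expectation is over both the signals and the algorithm's coins.

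We measure a model by its *accuracy*
$$p\triangleq\max_{\varphi\colon\Sigma\to[0,1]}\ \min\{\mathbb E_{\mu_1}[\varphi],\ 1-\mathbb E_{\mu_0}[\varphi]\}.$$
This is the best probability with which one can guess, from its signal, whether an arbitrary element belongs to $\mathrm{OPT}$. Clearly $p\ge1/2$. Throughout, we assume $p<1$, and write $p=1/2+\varepsilon=1-\eta$.

Two models, due to Cohen-Addad et al. [7] and Ghoshal et al. [12], have received most of the attention.

- With *noisy predictions* (or label advice), each element is labeled "in" or "out", and its label is correct with probability $p$. For Max-Cut, [7] used such labels to improve the Goemans–Williamson ratio by $\tilde\Omega(\varepsilon^4)$, and [12] obtained nearly optimal cuts in graphs of large average degree. Noisy predictions also help for independent set [4] and for streaming constraint satisfaction [8, 9]. They do not help for every problem: under complexity assumptions, weak predictions leave Max 3-Lin hard to approximate beyond $1/2$ [12].

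- With *partial predictions* (or subset advice), the membership of each element is revealed with some probability, and the signal is blank otherwise. Here [7] improved the ratio for Max-Cut by a term linear in this probability. We allow one revealing probability $\tau_1<1$ for the elements of $\mathrm{OPT}$, and another probability $\tau_0<1$ for the rest.

These works raise the question of which approximation barriers survive weak predictions. As far as we know, it has not been answered for unconstrained submodular maximization. The above algorithms rely on an explicit description of the instance, which a value oracle does not provide. Simply following noisy labels does not work either, since on the cut function of a single arc this gives a ratio of $p^2\approx1/4$. Other related works consider different information: a predicted solution for a linear objective [2], predicted update times for dynamic submodular maximization [1], or noise in the values of $f$ [3, 13].

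### 1.1 Our Results

Our algorithmic guarantee is stated in terms of the following quantities.
$$L\triangleq\frac p{1-p},\qquad z\triangleq\text{the positive root of }z^2+(\sqrt L-1)z=1,\qquad\gamma\triangleq\frac z{\sqrt L+1},\qquad\rho(p)\triangleq\frac1{1+2\gamma}.$$
For example, $\rho(0.5)=0.5$, $\rho(0.6)\approx0.554$, $\rho(0.75)\approx0.662$ and $\rho(0.9)\approx0.828$. Table 1 lists our results, and we discuss them below by prediction model.

| Setting | Approximation | Inapproximability |
|---|---|---|
| *No predictions* | *1/2* [6] | *1/2* [10] |
| Any model | $\rho(p)\ge\max\{\frac12+\frac\varepsilon2,\,1-2\eta\}$ (4.1) | $p$ (4.5) |
| Partial predictions | $p$ (3.1) | $p$ (4.5) |
| Noisy predictions | $\rho(p)$ (4.1) | $\min\{p,\,1-2\eta+4\eta^{3/2}\}$ (4.5, 5.1) |
| Two-bidder welfare, any model | $\frac{1+\rho(p)}2\ge\frac34+\frac\varepsilon4$ (6.1) | $\frac34+\frac\varepsilon2$ (6.1) |

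*Table 1: Our results, with theorem numbers in parentheses. Previous results are in italic. All the algorithms use $O(n)$ queries. Exceeding a bound of the last column by a constant is impossible with a sub-exponential number of queries.*

**Results for General Prediction Models.** We show that the optimal ratio always lies between $\rho(p)$ and $p$ (Theorems 4.1 and 4.5). Hence, it is $1/2+\Theta(\varepsilon)$ and $1-\Theta(\eta)$, and the barrier is broken if and only if $\mu_0\ne\mu_1$.

The algorithm is a variant of Double Greedy. The analysis of [6] needs an element to be accepted often enough when it belongs to $\mathrm{OPT}$, and rarely enough when it does not. Without predictions, a single probability must meet both requirements. A signal lets the two probabilities differ, and $\rho(p)$ comes from exploiting this difference for all possible marginal values.

Our hard instances build on the quadratic functions of [10]. As in a construction of Feldman and Kuhnle [11], they plant one optimal set of arbitrary density, and extend a function of $|S|$ linearly away from the sets that an algorithm can find. We choose the density to be the prior for which the signals are least useful.

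**Results for Partial Predictions.** In this model the optimal ratio is exactly $p$ (Theorem 3.1). When $\tau_0=\tau_1=\tau$, it equals $(1+\tau)/2$. When only elements of $\mathrm{OPT}$ are revealed, it equals $1/(2-\tau_1)$.

**Results for Noisy Predictions.** By combining two planted instances in opposite directions, we show that the optimal ratio for noisy labels is $1-2\eta+O(\eta^{3/2})$ (Theorem 5.1). Thus, for small $\eta$, wrong labels cost twice as much as blank signals of the same accuracy. It also follows that both of our general bounds, $1-2\eta$ and $1-\eta$, are tight to first order for some model.

We do not determine the exact ratio for noisy predictions at every $p$. In particular, as $\varepsilon\to0$, our bounds leave the coefficient of $\varepsilon$ between $1/2$ and $1$.

## 2 Preliminaries

We abbreviate $S\cup\{u\}$ to $S+u$ and $S\setminus\{u\}$ to $S-u$. We also write $f(u\mid S)\triangleq f(S+u)-f(S)$ and $x_+\triangleq\max\{x,0\}$.

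### 2.1 Prediction Models

For $c\in[0,1]$, let
$$\beta(c)\triangleq\sum_{\sigma\in\Sigma}\min\{c\,\mu_1(\sigma),\,(1-c)\,\mu_0(\sigma)\}.$$
This is the smallest error probability for guessing the membership of an element that belongs to $\mathrm{OPT}$ with prior probability $c$. The function $\beta$ is continuous, and $\beta(c)\le\min\{c,1-c\}$.

**Observation 2.1.** *For every prediction model, $\eta=\max_{c\in[0,1]}\beta(c)$.*

*Proof.* Consider the expression $c(1-\mathbb E_{\mu_1}[\varphi])+(1-c)\mathbb E_{\mu_0}[\varphi]$, which is affine in $c$ and affine in $\varphi$. Its minimum over $\varphi$ is $\beta(c)$. Its maximum over $c$ is $1-\min\{\mathbb E_{\mu_1}[\varphi],1-\mathbb E_{\mu_0}[\varphi]\}$. The minimax theorem now gives the claim. ∎

For noisy predictions, $\beta(c)=\min\{c,\eta,1-c\}$, so the accuracy is indeed the probability that a label is correct. For partial predictions, let $\lambda_i\triangleq1-\tau_i$. Then $\beta(c)=\min\{c\lambda_1,(1-c)\lambda_0\}$, and therefore
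$$p=1-\frac{\lambda_0\lambda_1}{\lambda_0+\lambda_1}.\tag{1}$$

We also need the following sampling lemma.

**Lemma 2.2** (Lemma 2.2 of [10]). *Let $g$ be submodular, and let $R$ contain each element of a set $A$ independently with probability $\tau$. Then $\mathbb E[g(R)]\ge(1-\tau)g(\varnothing)+\tau g(A)$.*

### 2.2 Double Greedy

Both of our algorithms follow the template of [6]. They start with sets $X\subseteq\mathrm{OPT}\subseteq Y$, and consider the elements of $Y\setminus X$ in a fixed order. For the current element $u$, they compute
$$a\triangleq f(u\mid X)\qquad\text{and}\qquad b\triangleq-f(u\mid Y-u),$$
which obey $a+b\ge0$ by submodularity. Then they either *accept* $u$ (add it to $X$) or *reject* it (remove it from $Y$). At the end $X=Y$, and this set is the output.

The next lemma is the potential argument of [6], with general weights. Unequal weights were used, for example, by Buchbinder and Feldman [5].

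**Lemma 2.3.** *Let $\gamma_1,\gamma_2\ge0$. In each iteration, let $q$ be the probability of accepting $u$, conditioned on all that happened before the iteration. Suppose that it always holds that*
$$\gamma_1qa+\gamma_2(1-q)b\ \ge\ \begin{cases}(1-q)\,a&\text{if }u\in\mathrm{OPT},\\ q\,b&\text{if }u\notin\mathrm{OPT}.\end{cases}\tag{2}$$
*Then the output $S$ and the initial sets $X_0,Y_0$ obey*
$$(1+\gamma_1+\gamma_2)\,\mathbb E[f(S)]\ge f(\mathrm{OPT})+\gamma_1\mathbb E[f(X_0)]+\gamma_2\mathbb E[f(Y_0)].$$

*Proof.* Let $H\triangleq(\mathrm{OPT}\cup X)\cap Y$. Initially $H=\mathrm{OPT}$, and at the end $H=X=Y=S$. Thus, it is enough to show that no iteration decreases the expectation of $f(H)+\gamma_1f(X)+\gamma_2f(Y)$.

The left side of (2) is the expected increase of the last two terms. If $u\in\mathrm{OPT}$, then $H$ changes only when $u$ is rejected. In this case $f(H)$ decreases by $f(u\mid H-u)\le a$, where the inequality holds since $X\subseteq H-u$. If $u\notin\mathrm{OPT}$, then $H$ changes only when $u$ is accepted. In this case $f(H)$ decreases by $-f(u\mid H)\le b$, since $H\subseteq Y-u$. Hence, the right side of (2) upper bounds the expected decrease of $f(H)$. ∎

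## 3 Warmup

We begin with partial predictions, for which the signals are needed only to choose the initial sets.

**Theorem 3.1.** *Given partial predictions of accuracy $p$, there is a $p$-approximation algorithm that uses $O(n)$ value queries.*

*Proof.* Let $X_0$ consist of the elements revealed to be in $\mathrm{OPT}$, and let $Y_0$ consist of all the elements except those revealed to be outside of it. We run the standard rule of [6] from these sets. That is, we reject if $a\le0$, accept if $b\le0<a$, and otherwise accept with probability $a/(a+b)$.

Let $r\triangleq\lambda_1/\lambda_0$, $\gamma_1\triangleq1/(2r)$ and $\gamma_2\triangleq r/2$. If $a\le0$ or $b\le0$, then (2) follows from $a+b\ge0$. Otherwise, both cases of (2) read $a^2/(2r)+rb^2/2\ge ab$, which holds by the AM-GM inequality.

Applying Lemma 2.2 to $f$ and to $T\mapsto f(\mathcal N\setminus T)$, and using non-negativity, we get $\mathbb E[f(X_0)]\ge\tau_1f(\mathrm{OPT})$ and $\mathbb E[f(Y_0)]\ge\tau_0f(\mathrm{OPT})$. Therefore, by Lemma 2.3, the ratio is at least
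$$\frac{2r+\tau_1+r^2\tau_0}{(1+r)^2}=1-\frac{\lambda_1+r^2\lambda_0}{(1+r)^2}=1-\frac{\lambda_0\lambda_1}{\lambda_0+\lambda_1}=p,$$
where the last equality is (1). ∎

## 4 General Prediction Models

This section contains the two bounds that hold for every model. Section 4.1 gives the algorithm, and Section 4.2 gives the inapproximability result.

### 4.1 Double Greedy with Predictions

In this section, we prove the following theorem.

**Theorem 4.1.** *For every prediction model of accuracy $p$, there is an algorithm that uses $O(n)$ time and value queries, and outputs a set $S$ such that*
$$\mathbb E[f(S)]\ge\rho(p)\cdot\big[f(\mathrm{OPT})+\gamma f(\varnothing)+\gamma f(\mathcal N)\big].$$
*Furthermore, $\rho(p)\ge\max\{1/2+\varepsilon/2,\ 1-2\eta\}$.*

In general, no signal is certain, so we cannot fix elements in advance. Instead, Algorithm 1 reads each signal only when it reaches the corresponding element. This keeps the signal independent of the values $a$ and $b$. The algorithm uses a function $\varphi$ attaining the maximum in the definition of $p$. For $a\le b$ with $a+b\ge0$, it also uses the probability
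$$\pi(a,b)\triangleq\begin{cases}0&\text{if }a\le\gamma b,\\[1mm] \dfrac1p\cdot\dfrac{a-\gamma b}{(1+\gamma)a-\gamma b}&\text{otherwise.}\end{cases}$$

> **Algorithm 1: Double Greedy with Predictions**
> 1. Let $X\gets\varnothing$ and $Y\gets\mathcal N$.
> 2. For every element $u\in\mathcal N$:
>    - Let $a\gets f(u\mid X)$ and $b\gets-f(u\mid Y-u)$.
>    - Label $u$ "in" with probability $\varphi(\sigma_u)$, and "out" otherwise.
>    - If $a\le b$: when $u$ is labeled "in", accept it with probability $\pi(a,b)$. In every other case, reject it.
>    - If $a>b$: when $u$ is labeled "out", reject it with probability $\pi(b,a)$. In every other case, accept it.
> 3. Return $X$.

The definition of $\gamma$ is explained by the next identity.

**Lemma 4.2.** *For every real $r$,*
$$L\gamma r(1+\gamma-\gamma r)-(1-\gamma r)\big((1+\gamma)r-\gamma\big)=\gamma(zr-1)^2.$$
*In particular, $\gamma\ge\eta$.*

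*Proof.* The definitions of $z$ and $\gamma$ give
$$(L-1)\gamma=(\sqrt L-1)z=1-z^2\qquad\text{and}\qquad\gamma(1+2z-z^2)=\gamma z(\sqrt L+1)=z^2.\tag{3}$$
The left side of the identity expands to
$$\gamma(1+\gamma-L\gamma)\,r^2+\big(L\gamma(1+\gamma)-1-\gamma-\gamma^2\big)\,r+\gamma.$$
By the first part of (3), $L\gamma=1+\gamma-z^2$. Thus, the coefficient of $r^2$ is $\gamma z^2$, and the coefficient of $r$ is $\gamma-(1+\gamma)z^2$. The latter equals $-2\gamma z$ by the second part of (3), which proves the identity.

Plugging in $r=1$ gives $L\gamma\ge1-\gamma$, or equivalently, $\gamma\ge1/(L+1)=\eta$. ∎

**Lemma 4.3.** *Algorithm 1 is well-defined, and it obeys (2) with $\gamma_1=\gamma_2=\gamma$.*

*Proof.* Both the algorithm and (2) are invariant under simultaneously exchanging $a$ with $b$, accepting with rejecting, and "in" with "out" (in the labels and in $\mathrm{OPT}$). Hence, we may assume $a\le b$, which implies $b\ge0$.

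If $a\le\gamma b$, then $q=0$. The two cases of (2) become $\gamma b\ge a$ and $\gamma b\ge0$, and both hold.

Otherwise, $a>0$ and $r\triangleq b/a$ belongs to $[1,1/\gamma)$. Let
$$x\triangleq p\cdot\pi(a,b)=\frac{1-\gamma r}{1+\gamma-\gamma r}.$$
This expression decreases with $r$, and thus $0<x\le1-\gamma\le p$, where the last inequality follows from Lemma 4.2. Therefore, $\pi(a,b)$ is a probability. Recall now that the label of $u$ is independent of the earlier iterations, and is correct with probability at least $p$.

- If $u\in\mathrm{OPT}$, then $q\ge p\cdot\pi(a,b)=x$. After division by $a$, Inequality (2) reads $\gamma q\ge(1-q)(1-\gamma r)$, which is equivalent to $q\ge x$.

- If $u\notin\mathrm{OPT}$, then $q\le\eta\cdot\pi(a,b)=x/L$. After division by $a$, Inequality (2) reads $q\big((1+\gamma)r-\gamma\big)\le\gamma r$. The coefficient of $q$ is positive, so it suffices to check this for $q=x/L$. For this value, the inequality says that the left side of Lemma 4.2 is non-negative. ∎

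It remains to estimate $\rho(p)$.

**Lemma 4.4.** *It holds that $\rho(p)\ge1/2+\varepsilon/2$ and $\rho(p)\ge1-2\eta$.*

*Proof.* Let $w\triangleq\sqrt L-1$. Then $z=2/(w+\sqrt{w^2+4})\le2/(\sqrt L+1)$, and thus
$$2\gamma\le\frac4{(\sqrt L+1)^2}=\frac{4\eta}{1+\sqrt{1-4\varepsilon^2}}\le\frac{1-2\varepsilon}{1-2\varepsilon^2}\le\frac{1-\varepsilon}{1+\varepsilon}.$$
The second inequality uses $\sqrt{1-4\varepsilon^2}\ge1-4\varepsilon^2$, and the last one is equivalent to $2\varepsilon^3\ge0$. This proves the first bound.

The second bound is trivial for $p=1/2$. For $p>1/2$, Equation (3) gives $\gamma\le1/(L-1)=\eta/(1-2\eta)$, and hence $\rho(p)\ge1-2\eta$. ∎

Theorem 4.1 now follows from Lemmata 2.3, 4.3 and 4.4.

**Remark.** The analysis only needs each label to be correct with probability at least $p$ given the earlier iterations. In particular, for noisy predictions it is enough to know a lower bound on the accuracy.

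### 4.2 Inapproximability Result

In this section, we prove the following theorem. Together with Theorem 3.1, it determines the optimal ratio for partial predictions.

**Theorem 4.5.** *For every prediction model of accuracy $p$ and constant $\delta>0$, no algorithm that uses $e^{o(n)}$ value queries has a ratio of $p+\delta$.*

We first describe a family of functions, which we use again in Sections 5 and 6. Its parameters are a rational density $c\in(0,1)$, two slopes $A,B>0$, and a threshold $t\in[0,c)$ obeying $c-t\le1-c$. Let $\kappa\triangleq\frac{A+B}{4(c-t)}$, and define
$$g(s)\triangleq As-\kappa(s-t)_+^2+\kappa(s-2c+t)_+^2,\qquad F(x,y)\triangleq g(x+y)+\kappa(x-y-t)_+^2$$
for $s\in[0,1]$ and $(x,y)\in[0,c]\times[0,1-c]$.

**Observation 4.6.** *The function $g$ is concave and continuously differentiable, and $g(0)=0$. For $s\ge2c-t$, it holds that $g(s)=Ac-B(s-c)$. Moreover,*
$$\max_sg(s)=Ac-(c-t)\cdot\frac{AB}{A+B}.$$

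*Proof.* The derivative of $g$ is $A$ on $[0,t]$. It decreases at rate $2\kappa$ on $[t,2c-t]$, and then stays at $A-4\kappa(c-t)=-B$. The formula for $s\ge2c-t$ follows by expanding the two squares. The maximum is attained at $s=t+A/(2\kappa)$, and its value is $At+A^2/(4\kappa)$, which equals the stated expression. ∎

Let $M$ be a set of $m$ elements such that $cm$ is an integer. Given a set $O\subseteq M$ of size $cm$, we define
$$h_O(S)\triangleq F\Big(\frac{|S\cap O|}m,\frac{|S\setminus O|}m\Big)\qquad\forall\,S\subseteq M.$$
We say that $S$ is *balanced* if $|S\cap O|-|S\setminus O|\le tm$.

**Lemma 4.7.** *The function $h_O$ is submodular, its marginal values belong to $[-B/m,A/m]$, and $h_O(O)=Ac$. Furthermore, for every set $S$, if $s=|S|/m$, then*
$$g(s)\le h_O(S)\le\min\{As,\ Ac-B(s-c)\},$$
*and the first inequality is an equality when $S$ is balanced.*

*Proof.* The partial derivatives of $F$ are $g'(x+y)\pm2\kappa(x-y-t)_+$, and they are continuous and piecewise linear. Where $x-y<t$, all the second derivatives equal $g''(x+y)\le0$. Where $x-y>t$, the inequalities $y\ge0$ and $x\le c$ imply $t<x+y<2c-t$, and hence $g''(x+y)=-2\kappa$. In this region $F_{xx}=F_{yy}=0$ and $F_{xy}=-4\kappa$.

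Thus, both partial derivatives are non-increasing in both variables. Every marginal value of $h_O$ is an integral of one of them over an interval of length $1/m$, so $h_O$ is submodular. Both derivatives equal $A$ at $(0,0)$ and $-B$ at $(c,1-c)$. This bounds the marginal values, and implies $h_O(S)\le As$.

The lower bound, its equality case, and the equality $F(c,0)=Ac$ follow from the definitions. It remains to show $h_O(S)\le Ac-B(s-c)$. For $s\le c$, this follows from $h_O(S)\le As$. For $s>c$, note that $F$ is non-decreasing in $x-y$ when $x+y$ is fixed. Hence,
$$h_O(S)\le F(c,s-c)\le Ac-B(s-c),$$
where the second inequality holds since $F_y(c,0)=A-4\kappa(c-t)=-B$. ∎

The next lemma shows that, for a suitable threshold, the signals do not suffice for finding an unbalanced set.

**Lemma 4.8.** *Let $t=c-\beta(c)+\xi$ for some $\xi>0$. Let $O$ be a uniformly random subset of $M$ of size $cm$, and draw the signals of $M$ with respect to $O$. If a set $Q\subseteq M$ is determined by these signals and by additional independent randomness, then*
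$$\Pr[Q\text{ is not balanced}]\le2(m+1)e^{-\xi^2m/8}.$$

*Proof.* Assume first that $O$ contains each element independently with probability $c$. Let $\chi_u$ be $1$ if $u\in O$, and $-1$ otherwise. Conditioned on the signals and the additional randomness, $Q$ is fixed, and the variables $\chi_u$ are independent with means $d(\sigma_u)$, where
$$d(\sigma)\triangleq\frac{c\mu_1(\sigma)-(1-c)\mu_0(\sigma)}{c\mu_1(\sigma)+(1-c)\mu_0(\sigma)}.$$
The variables $d(\sigma_u)_+\in[0,1]$ are independent, and each has mean
$$\sum_\sigma\big(c\mu_1(\sigma)-(1-c)\mu_0(\sigma)\big)_+=c-\beta(c).$$

We now apply Hoeffding's inequality twice. First, except with probability $e^{-\xi^2m/2}$,
$$\sum_{u\in Q}d(\sigma_u)\le\sum_{u\in M}d(\sigma_u)_+\le(t-\xi/2)\,m.$$
Second, $\sum_{u\in Q}\chi_u$ exceeds its conditional mean by more than $\xi m/2$ with probability at most $e^{-\xi^2m/8}$. Thus, $Q$ is unbalanced with probability at most $2e^{-\xi^2m/8}$.

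The distribution in the lemma is obtained by conditioning on $|O|=cm$. This is the most likely value of $|O|$, and therefore has probability at least $1/(m+1)$. ∎

The last ingredient is the usual indistinguishability argument (see [10, 14]).

**Lemma 4.9.** *Consider a distribution over instances $(f,\mathrm{OPT})$ in which $f(\mathrm{OPT})$ always equals some $v>0$. Let $\bar f$ be a fixed non-negative function. Suppose that $\Pr[f(Q)\ne\bar f(Q)]\le e^{-\Omega(n)}$ for every set $Q$ determined by the signals and by independent randomness. Then every algorithm that uses $e^{o(n)}$ queries has a ratio of at most $\max_S\bar f(S)/v+o(1)$.*

*Proof.* We may assume that the algorithm queries its output. Run it with the true signals, but answer its queries using $\bar f$, and stop it if it exceeds its query bound. Every query of this run is determined by the signals and the algorithm's coins. By the union bound, $f$ and $\bar f$ agree on all these queries with probability $1-o(1)$.

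When they agree, the run on $f$ is identical, and its output has value at most $\max_S\bar f(S)$. Otherwise, the value is at most $v$. Averaging over the distribution yields an instance with the claimed ratio. ∎

*Proof of Theorem 4.5.* By Observation 2.1 and the continuity of $\beta$, we can choose a rational $c\in(0,1)$ and a value $\xi\in(0,\beta(c))$ such that $\beta(c)-\xi\ge\eta-\delta/2$. Let
$$t\triangleq c-\beta(c)+\xi,\qquad A\triangleq1/c,\qquad B\triangleq1/(1-c).$$
These parameters are valid because $\beta(c)\le\min\{c,1-c\}$. Let $\mathcal N=M$ and $f=h_O$, where $O$ is a uniformly random set of size $cm$.

Since $g$ is concave and $g(0)=g(1)=0$, the function $g$ is non-negative. By Lemma 4.7, $f$ is non-negative and submodular, and $O$ is an optimal solution of value $1$. We take $\mathrm{OPT}=O$.

By Lemmata 4.7 and 4.8, the function $\bar f(S)\triangleq g(|S|/m)$ obeys the condition of Lemma 4.9. Since $AB/(A+B)=1$, Observation 4.6 gives
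$$\max_S\bar f(S)\le1-(c-t)=1-\beta(c)+\xi\le p+\delta/2.$$
The theorem follows by taking $m$ large enough. ∎

## 5 Improved Inapproximability for Noisy Predictions

Theorem 4.1 loses up to $2\eta$, while Theorem 4.5 only forces a loss of $\eta$. In this section, we show that for noisy predictions the larger loss is necessary.

**Theorem 5.1.** *For noisy predictions of accuracy $1-\eta$ and every constant $\delta>0$, no algorithm that uses $e^{o(n)}$ value queries has a ratio of $1-2\eta+4\eta^{3/2}+\delta$.*

Intuitively, when the planted set has density $\eta$, half of the elements labeled "in" are labeled wrongly, and so the labels do not separate these elements. We use one such instance to make false "in" labels costly, and a complemented copy to make false "out" labels costly. A directed cut function between the copies keeps the sum non-negative.

The theorem is trivial for $\eta\ge1/4$, so we assume $\eta<1/4$. Fix a rational $c\in(0,\eta]$ and a value $t\in(0,c)$. Since $\beta(c)=c$, Lemma 4.8 applies with $\xi=t$. We use the functions of Section 4.2 with
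$$A\triangleq\frac1{\sqrt c}-1\qquad\text{and}\qquad B\triangleq1,$$
and denote $\theta\triangleq1-\sqrt c$. For these slopes, $AB/(A+B)=\theta$ and $g(1)=-\theta$.

The ground set consists of two disjoint sets $M_1$ and $M_2$, each of size $m$. Let $O_1\subseteq M_1$ and $O_2\subseteq M_2$ be independent uniformly random sets of size $cm$. For $S\subseteq\mathcal N$, let $S_1\triangleq S\cap M_1$, $S_2\triangleq M_2\setminus S$ and $s_i\triangleq|S_i|/m$. We define
$$f(S)\triangleq h_{O_1}(S_1)+h_{O_2}(S_2)+\theta(1+s_1s_2),\qquad\bar f(S)\triangleq g(s_1)+g(s_2)+\theta(1+s_1s_2).$$

**Lemma 5.2.** *The functions $f$ and $\bar f$ are non-negative, and $f$ is submodular. The set $\mathrm{OPT}\triangleq O_1\cup(M_2\setminus O_2)$ maximizes $f$, and its value is $2Ac+\theta(1+c^2)$.*

*Proof.* Complementing the argument of a function preserves submodularity, and $s_1s_2$ is a scaled cut function of the complete directed bipartite graph from $M_1$ to $M_2$. Thus, $f$ is submodular by Lemma 4.7.

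The concavity of $g$ gives $g(s)\ge-\theta s$, and hence
$$f(S)\ge\bar f(S)\ge\theta(1-s_1)(1-s_2)\ge0.$$

The value of $\mathrm{OPT}$ follows from $h_{O_i}(O_i)=Ac$. To see that it is optimal, notice that Lemma 4.7 implies
$$h_{O_i}(S_i)+\frac{\theta s_i^2}2\le\min\{As_i,\ Ac-(s_i-c)\}+\frac{\theta s_i^2}2\le Ac+\frac{\theta c^2}2.$$
The second inequality holds because the middle expression increases on $[0,c]$ and decreases on $[c,1]$. Summing over $i$ and using $s_1s_2\le(s_1^2+s_2^2)/2$ completes the proof. ∎

**Lemma 5.3.** *For every set $S$, $\bar f(S)\le\big(1-2c+4c^{3/2}+2t\big)\cdot f(\mathrm{OPT})$.*

*Proof.* For $s\ge2c$, the derivative of $g(s)+\theta s^2/2$ is $-1+\theta s\le0$. Hence, this function is maximized in $[0,2c]$, and by Observation 4.6, it is at most $Ac-(c-t)\theta+2c^2$. Let $v'\triangleq2Ac+\theta$. Using $s_1s_2\le(s_1^2+s_2^2)/2$ again, we get
$$\bar f(S)\le v'-(2c\theta-4c^2)+2t\theta=v'-2c(1-2\sqrt c)(1+\sqrt c)+2t\theta.$$
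Observe that $v'=1+\sqrt c-2c$ lies between $\theta$ and $1+\sqrt c$, and that $c<1/4$. Therefore, the right side is at most $\big(1-2c(1-2\sqrt c)+2t\big)v'$. The lemma follows since $v'\le f(\mathrm{OPT})$. ∎

*Proof of Theorem 5.1.* The labels of $M_1$ are noisy predictions for $O_1$, and the negated labels of $M_2$ are noisy predictions for $O_2$. The two halves are independent, so each can be treated as additional randomness when Lemma 4.8 is applied to the other.

Thus, for every set $Q$ determined by the labels and by independent randomness, both $Q\cap M_1$ and $M_2\setminus Q$ are balanced with probability $1-e^{-\Omega(n)}$. In this case, $f(Q)=\bar f(Q)$. By Lemmata 4.9, 5.2 and 5.3, the ratio of any algorithm that uses $e^{o(n)}$ queries is at most $1-2c+4c^{3/2}+2t+o(1)$. It remains to choose $c$ close enough to $\eta$, and $t$ small enough. ∎

## 6 Submodular Welfare with Two Bidders

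In this problem, we get value oracles for two non-negative monotone submodular functions $v_1$ and $v_2$, and maximize $v_1(S)+v_2(\mathcal N\setminus S)$. Without predictions, the optimal ratio is $3/4$ [6, 14]. The signals now refer to the set that the first bidder receives in a fixed optimal allocation.

**Theorem 6.1.** *For every prediction model of accuracy $p$, there is an algorithm for submodular welfare with two bidders that uses $O(n)$ queries and has a ratio of $(1+\rho(p))/2\ge3/4+\varepsilon/4$. For every constant $\delta>0$, no algorithm that uses $e^{o(n)}$ queries has a ratio of $3/4+\varepsilon/2+\delta$.*

*Proof.* As observed in [6], the function $f(S)\triangleq v_1(S)+v_2(\mathcal N\setminus S)$ is non-negative and submodular, and
$$f(\varnothing)+f(\mathcal N)\ge v_2(\mathcal N)+v_1(\mathcal N)\ge f(\mathrm{OPT}).$$
By Theorem 4.1, Algorithm 1 has a ratio of $(1+\gamma)/(1+2\gamma)=(1+\rho(p))/2$ on this function.

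For the second part, take the function $h_O$ from the proof of Theorem 4.5, and let
$$v_1(S)\triangleq(1-c)\,h_O(S)+\frac{|S|}m,\qquad v_2(T)\triangleq c\,h_O(\mathcal N\setminus T)+\frac{|T|}m.$$
Both functions are non-negative and submodular. They are also monotone, by the bound on the marginal values in Lemma 4.7, since $A=1/c$ and $B=1/(1-c)$. A query to either of them can be answered using one query to $h_O$.

The welfare of $S$ is $h_O(S)+1$, so $O$ is optimal and has welfare $2$. An algorithm with a ratio of $3/4+\varepsilon/2+\delta=(1+p)/2+\delta$ would therefore find a set $S$ with $\mathbb E[h_O(S)]\ge p+2\delta$. The proof of Theorem 4.5 shows that this is impossible with $e^{o(n)}$ queries. ∎
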